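\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{sublemma}{Lemma}[theorem]
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathfrak C}}
\newcommand{\cont}{{\mathfrak c}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ZFC}{\ensuremath{\mathrm{ZFC}}}
\newcommand{\CH}{\ensuremath{\mathrm{CH}}}
\newcommand{\GCH}{\ensuremath{\mathrm{GCH}}}
\newcommand{\MA}{\ensuremath{\mathrm{MA}}}

\begin{document}

\title{Stability and infinite time computable model theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C57, 03C45, 03D60, 03E15}
\keywords{Infinite time Turing machines, stable theories, saturated models, Borel models}

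\begin{abstract}
We prove in \ZFC\ that every countable stable theory has a saturated model of size continuum whose
elementary diagram is coanalytic, and infinite time decidable from the theory. The stable theories
are exactly those having such a model in every forcing extension. We also settle the questions of
Hamkins, Miller, Seabold and Warner on the L\"owenheim-Skolem theorems and on computable
presentations of decidable models.
\end{abstract}

\maketitle

\section{Introduction}

Hamkins, Miller, Seabold and Warner \cite{HMSW} asked which constructions of model theory can be
carried out on the reals by an infinite time Turing machine. Their general existence theorems
proceed along a computable well-order of length at most $\omega_1$, which is either assumed or
supplied by $V=L$, and they showed that in its absence even the Completeness Theorem can fail. We
show here that, for countable theories, a model theoretic hypothesis makes it possible to build
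saturated models with no such well-order. Every countable stable theory has a saturated model of
size continuum that is infinite time decidable from the theory (Theorem~\ref{T.main}). Conversely, a
theory having such a model in every forcing extension is stable (Corollary~\ref{C.char}). Among
theories without the independence property, the converse needs only the failure of \CH\
(Theorem~\ref{T.nip}).

In the later sections we answer the four numbered questions that \cite{HMSW} left open, namely
Questions 25, 26, 31 and 39. The downward L\"owenheim-Skolem theorem for decidable models is
refutable in \ZFC. The upward theorem is independent of \ZFC, and so is the assertion that every
decidable model has a computable presentation.

The problem of finding effective saturated models has a long history. For countable models and
finite time computation it was solved by Morley \cite{Morley} and Millar \cite{Millar}. With no
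requirement of definability, a countable stable theory has a saturated model of size continuum by
Harnik's theorem \cite{Harnik}. Models on the reals with a Borel elementary diagram were introduced
by H.~Friedman and studied by Steinhorn \cite{Steinhorn}. The work closest to ours is that of
Combase \cite{Combase}, who asked when such a model can be $\aleph_1$-saturated and treated
superstable theories. De Bondt, Farah and Vignati \cite{DFV} obtain saturation for a special class
of definable structures, the reduced products modulo finite whose theory is stable. Our theorem
covers all countable stable theories. The difficulty beyond superstability is that a type may depend
essentially on infinitely many parameters, so that realizing types must be iterated transfinitely.
This is where we use infinite time computation. We do not determine whether a Borel model always
exists.

\subsection{Infinite time Turing machines}

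We write $\R$ for $2^\omega$ and $\cont$ for its cardinality. The words \emph{computable},
\emph{decidable} and \emph{semi-decidable} refer to the infinite time machines of \cite{HL}. Let
$\ZFC^-$ be \ZFC\ with Collection and without Power Set. We use the following standard facts from
\cite{HL}, all of which relativize to a real parameter.

Every $\Pi^1_1$ set and every $\Sigma^1_1$ set is decidable, and every semi-decidable set is
$\Delta^1_2$. By some countable stage, each computation either stops or recognizably enters a loop
that it never leaves. This is provable in $\ZFC^-$, so a transitive model of $\ZFC^-$ correctly
determines the outcome of a computation on any of its reals. Being a code for a computation, carried
up to such a stage, is a $\Pi^1_1$ property. Finally, for each countable ordinal $\alpha$, the
inputs that a given program accepts, or rejects, within $\alpha$ steps form a Borel set.

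\subsection{Basic definitions}

Except in Theorem~\ref{T.up}, languages are countable and coded in $\N$. By a \emph{theory} we mean
a complete theory with infinite models, and we regard it as a real. Following \cite{HMSW}, a
structure on a decidable set of reals is \emph{computable} if its functions, relations and constants
are uniformly computable, and \emph{decidable} if its elementary diagram is decidable. Equality is
interpreted as identity. Neither property implies the other; in particular, a function with a
decidable graph need not be computable.

A model is \emph{$\kappa$-saturated} if it realizes all types over its subsets of size less than
$\kappa$, and \emph{saturated} if this holds with $\kappa$ its own cardinality. A theory is
\emph{unstable} if, for some formula $\varphi$, one of its models contains tuples $\bar a_i$, for
$i\in\N$, such that $\varphi(\bar a_i,\bar a_j)$ holds exactly when $i<j$. Our reference for
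stability theory is \cite{Shelah}.

\subsection{Coding with reals}

Each real $x$ codes a sequence of reals $(x)_0,(x)_1,\ldots$. Call $(x)_0$ the \emph{label} of $x$,
and call the nonzero reals among $(x)_1,(x)_2,\ldots$ its \emph{children}. Let $W$ be the set of
nonzero reals from which there is no infinite sequence of successive children. This set is
$\Pi^1_1$. Each $x\in W$ has a countable ordinal rank $\rk(x)$ exceeding the ranks of its children.
A \emph{leaf} is a member of $W$ with no children.

A set $D\of W$ is \emph{closed} if it contains the children of its members. A \emph{support} is the
closure of a finite, possibly empty, subset of $W$. Supports are countable sets. For a support $s$,
let $\max s$ consist of those members of $s$ that are not children of any member of $s$. This is the
least set whose closure is $s$. We code $s$ by the finite list of the members of $\max s$ in
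lexicographic order. Thus each support has exactly one code, and the set $P$ of supports is a
$\Pi^1_1$ set of reals.

\begin{lemma}\label{L.supports}
The set $P$ is closed under finite unions, and each countable subset of $P$ has an upper bound under
inclusion. Each support includes only countably many supports. Strict inclusion is well-founded on
$P$.
\end{lemma}

\begin{proof}
Closure under finite unions is clear. Any countable subset of $W$ is the set of children of some
$x\in W$, and so is included in the closure of $\{x\}$. The supports included in $s$ are the
closures of the finite subsets of $s$.

For well-foundedness, let $\rho(s)$ be the natural sum of the ordinals $\omega^{\rk(x)}$ for
$x\in\max s$. Suppose $t\subsetneq s$. Some member of $\max s$ is missing from $t$. Moreover, each
member of $\max t\setminus\max s$ is a proper descendant of a member of $\max s$ that is missing
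from $t$, and so has smaller rank than that member. Hence $\rho(t)<\rho(s)$.
\end{proof}

From the code of $s$ one obtains arithmetically a list, without repetitions, of the supports
included in $s$. We use this list to regard countable objects built from these supports as reals.

\section{The infinite time computable saturation theorem}

The classical construction of a saturated model runs through a well-ordered list of types and makes
a choice at each step. A machine given finitely many reals has no access to such a list. So it is
natural to ask:

\begin{question}
Which theories have an infinite time decidable saturated model of size continuum?
\end{question}

\begin{theorem}\label{T.main}
Every stable theory $T$ has a saturated model of size continuum whose underlying set is $\Pi^1_1$
and whose elementary diagram is $\Pi^1_1(T)$. Relative to $T$, this model is both decidable and
computable, and there is an algorithm that produces a realization of any countable, finitely
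satisfiable list of formulas $p(v)$ with parameters from the model.
\end{theorem}

Fix a stable theory $T$. The underlying set of the model will be $M=P\times\N$. For $a=(s,n)$ write
$\supp(a)=s$. For a closed set $D$ and a support $s$, put
\[
 M_D=\{a\in M:\supp(a)\of D\},\qquad M_s^-=\{a\in M:\supp(a)\subsetneq s\}.
\]
Each $M_s$ will be a countable model, chosen over $M_s^-$ by a fixed rule. The main task is to show
that these continuum many separate choices are compatible and that they determine the whole diagram.
Directed systems of countable Henkin models indexed by finite sets of reals appear in \cite{BL}. Our
larger index set has the advantage that every countable subset of $M$ lies in a single $M_s$.

We begin with Shelah's proof of the definability of types \cite[II.2]{Shelah}, from which we need to
extract a second conclusion.

\begin{sublemma}\label{L.def}
Let $A$ be a subset and $\bar c$ a tuple of a model of $T$, and let $\varphi(\bar x,\bar y)$ be a
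formula. There are a formula $\delta(\bar y,\bar z)$ and a tuple $\bar e$ from $A$ such that:
\begin{enumerate}
\item[(a)] $\varphi(\bar c,\bar b)\leftrightarrow\delta(\bar b,\bar e)$ holds for all $\bar b$ from
$A$;
\item[(b)] if $N\prec N'$ are any models of $T$ and $\delta(\bar b',\bar e')$ holds, with $\bar e'$
from $N$ and $\bar b'$ from $N'$, then $\varphi(\bar c',\bar b')$ holds for some $\bar c'$ from $N$.
\end{enumerate}
\end{sublemma}

\begin{proof}
For a formula $\theta(\bar x)$ with parameters, write $R(\theta)\ge r$ if there are solutions
$\bar a_\eta$ of $\theta$, for $\eta\in2^r$, and tuples $\bar b_\nu$, for $\nu\in2^{<r}$, such that
\[
 \varphi(\bar a_\eta,\bar b_{\eta\restrict i})\iff\eta(i)=1\qquad\text{for all }i<r.
\]
For each $r$ this is a first order condition on the parameters of $\theta$. By stability, the
resulting rank of a consistent formula is finite. If both $\theta\wedge\varphi(\bar x,\bar b)$ and
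$\theta\wedge\neg\varphi(\bar x,\bar b)$ have rank at least $r$, then $R(\theta)\ge r+1$.

Choose $\theta(\bar x,\bar e)$ of least rank $r$ in the type of $\bar c$ over $A$. Let
$\delta(\bar y,\bar z)$ assert that
\[
 R\bigl(\theta(\bar x,\bar z)\bigr)\ge r\quad\text{and not}\quad
 R\bigl(\theta(\bar x,\bar z)\wedge\neg\varphi(\bar x,\bar y)\bigr)\ge r.
\]
For $\bar b$ from $A$, the formula $\varphi(\bar x,\bar b)$ divides $\theta(\bar x,\bar e)$ into two
parts. The part containing $\bar c$ has rank $r$, by minimality, and so the other part does not.
This gives (a). In the situation of (b), the model $N$ contains witnesses $\bar a_\eta,\bar b_\nu$
to $R(\theta(\bar x,\bar e'))\ge r$. By the second clause of $\delta$, the $\bar a_\eta$ cannot all
satisfy $\neg\varphi(\bar x,\bar b')$.
\end{proof}

Next we fix the rule for choosing $M_s$. Treat the members of $M$ as constant symbols, and code
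formulas with these constants by nonzero reals. If the label of $x\in W$ codes a sequence of such
formulas in the variable $v$, let $p_x(v)$ be the set of them. Otherwise let $p_x$ be empty.

Suppose that $s$ is a support and that $\Gamma\supseteq T$ is a complete consistent theory with
constants $M_s^-$, asserting that these constants are distinct. For each $x\in\max s$ such that
$p_x$ uses only constants from $M_s^-$ and is consistent with $\Gamma$, add a new constant
satisfying $p_x$. Add infinitely many further constants, declared distinct from one another and from
$M_s^-$. The resulting theory is consistent, by compactness and the completeness of $\Gamma$. Apply
the Henkin construction, deciding sentences in a fixed order. In the countable model so obtained,
list the elements not named by $M_s^-$ in order of first appearance, and name them
$(s,0),(s,1),\ldots$. Let $\Phi(s,\Gamma)$ be the elementary diagram of this model, whose underlying
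set is now $M_s$. The operation $\Phi$ has an arithmetical definition, which we apply also to
arguments not of the intended form.

The following lemma is the heart of the proof. Property (2) is modeled on the corresponding property
of Shelah's stable systems \cite[XII.2]{Shelah}.

\begin{sublemma}\label{L.system}
There is a model of $T$ with underlying set $M$ such that:
\begin{enumerate}
\item for each support $s$, we have $M_s\prec M$, and the elementary diagram $\Delta_s$ of $M_s$ is
$\Phi(s,\Gamma_s)$, where $\Gamma_s$ is the set of sentences with constants from $M_s^-$ true in
$M$;
\item if $M\models\varphi(a_1,\ldots,a_k)$ and $D$ is closed, then there are
$a_i'\in M_{\supp(a_i)\cap D}$ such that $M\models\varphi(a_1',\ldots,a_k')$, and $a_i'=a_i$
whenever $a_i\in M_D$.
\end{enumerate}
\end{sublemma}

We refer to (2) as \emph{reflection into $D$}.

\begin{proof}
Fix a well-order $\lhd$ of $P$ extending strict inclusion, and a $\cont^+$-saturated model $\C$ of
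$T$. By recursion along $\lhd$ we identify the members of $M$ with distinct elements of $\C$,
maintaining (1) and (2) with truth evaluated in $\C$. At the first support, $\emptyset$, take any
elementary embedding of the model described by $\Phi(\emptyset,T)$. Reflection is trivial here,
since $M_\emptyset\of M_D$ for every $D$.

Now let $s\ne\emptyset$, and let $B=\{a:\supp(a)\lhd s\}$ be the part already constructed. Thus
$B\cap M_s=M_s^-$, and (2) holds for tuples from $B$. If $a\in B$, then $\supp(a)$ does not include
$s$, and so $M_{\supp(a)\cap s}\of M_s^-$. Reflection into $s$ therefore gives:
\begin{itemize}
\item[$(*)$] a formula with parameters from $M_s^-$ that is satisfied by a tuple from $B$ is
satisfied by a tuple from $M_s^-$.
\end{itemize}

Let $\Delta=\Phi(s,\Gamma_s)$. For each tuple $\bar c$ of constants with support $s$ and each
formula $\varphi(\bar x,\bar y)$, apply Lemma~\ref{L.def} in the model described by $\Delta$, with
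$A=M_s^-$, to obtain $\delta$ and $\bar e$. We claim that the new constants can be interpreted in
$\C$ so that all of the equivalences
\begin{equation}\tag{$**$}
 \varphi(\bar c,\bar b)\leftrightarrow\delta(\bar b,\bar e),\qquad\text{for $\bar b$ from $B$,}
\end{equation}
hold at once. By saturation it suffices to satisfy finitely many of them. Write their conjunction as
$\chi(\bar c,\bar b,\bar e)$, where $\bar b$ and $\bar e$ now concatenate the corresponding tuples.
If $\neg\exists\bar x\,\chi(\bar x,\bar b,\bar e)$ held, then by $(*)$ the sentence
$\neg\exists\bar x\,\chi(\bar x,\bar b',\bar e)$ would belong to $\Gamma_s\of\Delta$ for some
$\bar b'$ from $M_s^-$. But $\chi(\bar c,\bar b',\bar e)\in\Delta$ by Lemma~\ref{L.def}(a). This
proves the claim.

Fix such an interpretation. The instances of $(**)$ with $\bar b$ from $M_s^-$ show that $\Delta$
holds in $\C$, which gives (1). The new elements lie outside $B$. Indeed, if $c$ is new and
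$\varphi$ is $x=y$, then $\delta(y,\bar e)$ has no solution in $M_s^-$, and so by $(*)$ it has none
in $B$.

It remains to verify (2) for a true formula $\varphi(\bar c,\bar b)$, where $\bar c$ is new and
$\bar b$ is from $B$. Let $D$ be closed. By $(**)$ we have $\delta(\bar b,\bar e)$, a statement
about elements of $B$. Reflect it into $D$ to obtain $\delta(\bar b',\bar e')$. Note that $\bar b'$
is again from $B$. If $s\of D$, then $\bar e'=\bar e$, and $(**)$ gives $\varphi(\bar c,\bar b')$,
as required. If $s\not\of D$, then $M_{s\cap D}$ is a directed union of previously constructed
models $M_t$, and hence is an elementary submodel of $\C$. It contains $\bar e'$. By
Lemma~\ref{L.def}(b), it contains a tuple $\bar c'$ with $\varphi(\bar c',\bar b')$, as required.

This completes the recursion. Since $M$ is the directed union of the $M_s$, we have $M\prec\C$.
\end{proof}

That proof used a well-order of the reals. The next lemma shows that the resulting model does not
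depend on it.

\begin{sublemma}\label{L.rec}
There is an operation $\Psi$, arithmetical in $T$, such that for every support $s$,
\[
 \Delta_s=\Psi\bigl(s,\langle\Delta_t:t\subsetneq s\rangle\bigr).
\]
\end{sublemma}

\begin{proof}
Let $t$ be a nonempty support and let $\bar c$ be from $M_t$. Suppose that $\psi(\bar y)$ is a
formula with parameters from $M_t^-$ such that
\begin{equation}\tag{$\dagger$}
 \varphi(\bar c,\bar b)\leftrightarrow\psi(\bar b)
\end{equation}
holds for all $\bar b$ from $M_t^-$. Then $(\dagger)$ holds for every tuple $\bar b$ from $M$ none
of whose supports includes $t$. For reflecting a counterexample into $t$ would fix $\bar c$ and the
parameters of $\psi$, and would move $\bar b$ into $M_t^-$.

In view of Lemma~\ref{L.system}(1), it suffices to recover $\Gamma_s$ from the $\Delta_t$ with
$t\subsetneq s$. We have $\Gamma_\emptyset=T$. For $s\ne\emptyset$, evaluate a sentence with
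constants from $M_s^-$ as follows. If all its constants have empty support, consult
$\Delta_\emptyset$. Otherwise let $t$ be the first support that is maximal among those occurring,
and write the sentence as $\varphi(\bar c,\bar b)$, where $\bar c$ lists the constants with support
$t$. Find the first $\psi$ over $M_t^-$ for which $\Delta_t$ contains every instance of $(\dagger)$
over $M_t^-$. There is one by Lemma~\ref{L.def}(a). Replace the sentence by $\psi(\bar b)$, which is
equivalent by the previous paragraph, and repeat.

Each step removes $t$ from the finite set of supports occurring and introduces only proper subsets
of $t$. So the natural sum of the ordinals $\omega^{\rho(u)}$, for $u$ in this set, decreases, and
the procedure ends after finitely many steps. The relation between one sentence and the next is
uniformly arithmetical in $s$ and $\langle\Delta_t:t\subsetneq s\rangle$. Hence so is the set of
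sentences for which the procedure ends with the answer \emph{true}.
\end{proof}

Recall that a complete type $q(v)$ over a model $N$ is \emph{definable over} $A\of N$ if, for each
$\varphi$, the set of $\bar b$ from $N$ with $\varphi(v,\bar b)\in q$ is defined by a formula
$\delta_\varphi(\bar y)$ with parameters from $A$.

\begin{sublemma}\label{L.realize}
Let $E$ be a closed set containing all leaves. Let $q(v)$ be a complete type over $M_E$ that is
definable over $M_s$ for some support $s\of E$. Then for each $A\of M_E$ of size less than $\cont$,
the type $q\restrict A$ is realized in $M_E$.
\end{sublemma}

\begin{proof}
Let $D$ be the union of $s$ and the supports of the members of $A$, so that $|D|<\cont$. The
countable set $q\restrict M_s$ has continuum many enumerations. Hence there is a leaf $x\notin D$
with $p_x=q\restrict M_s$. Let $t=s\cup\{x\}$. This is a support included in $E$, with $x\in\max t$,
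$M_s\of M_t^-$ and $D\cap t=s$. By the definition of $\Phi$, some $c\in M_t$ realizes
$q\restrict M_s$.

Suppose that $\varphi(c,\bar b)\leftrightarrow\delta_\varphi(\bar b)$ fails for some $\varphi$ and
some $\bar b$ from $A$. Reflect this failure into $t$. The element $c$ and the parameters of
$\delta_\varphi$ remain fixed, while $\bar b$ moves into $M_{D\cap t}=M_s$. This contradicts the
choice of $c$. Thus $c$ realizes $q\restrict A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
The set $M$ is $\Pi^1_1$ and has size $\cont$. Given a type over a subset of $M$ of smaller size,
extend it to a complete type $q$ over $M$. By Lemma~\ref{L.def}(a), $q$ is definable over a
countable set, and by Lemma~\ref{L.supports} this set lies in some $M_s$. Lemma~\ref{L.realize},
with $E=W$, shows that the given type is realized. So $M$ is saturated.

Let $H(s,Z)$ assert that $Z$ codes a family $\langle Z_t:t\of s\rangle$ with
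$Z_t=\Psi(t,\langle Z_u:u\subsetneq t\rangle)$ for every support $t\of s$. This condition is
arithmetical in $T$. For $s\in P$, Lemma~\ref{L.rec} and well-founded induction show that its only
solution is $\langle\Delta_t:t\of s\rangle$. Let $\sigma$ be a sentence with constants from $M$, and
let $s$ be the union of their supports, whose code is arithmetical in $\sigma$. Then
\begin{equation}\tag{$\ddagger$}
 M\models\sigma\iff\forall Z\,\bigl(H(s,Z)\to\sigma\in Z_s\bigr)
 \iff\exists Z\,\bigl(H(s,Z)\wedge\sigma\in Z_s\bigr).
\end{equation}
Since being a sentence with constants from $M$ is $\Pi^1_1(T)$, the elementary diagram is
$\Pi^1_1(T)$, and therefore decidable from $T$.

Finally, suppose we are given a finitely satisfiable list $p(v)$. Write down a real $x$ whose label
is this list and whose children are the members of the supports of its parameters. Then $x\in W$.
If $t$ is the closure of $\{x\}$, the parameters of $p$ lie in $M_t^-$, so $p$ is realized in $M_t$.
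A machine can list the countable set $M_t$ and use the elementary diagram to find a realization.
Applied to the formulas $v=f(\bar a)$, this algorithm computes the functions and constants of $M$.
\end{proof}

When $T$ is hyperarithmetic, a machine can write it down and no parameter is needed. This applies to
two well known families of stable theories that are not superstable (see \cite{Sela} and \cite{Wood}
for their stability).

\begin{corollary}
The theory of the nonabelian free groups, and the theory of any imperfect separably closed field,
have decidable computable saturated models of size continuum.
\end{corollary}

In the superstable case one can dispense with the transfinite part of the construction. This
recovers a result of the kind obtained by Combase \cite{Combase}.

\begin{corollary}\label{C.borel}
Every superstable theory has a saturated model of size continuum with Borel underlying set and Borel
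elementary diagram.
\end{corollary}

\begin{proof}
Let $E$ be the set of leaves. Then $M_E$ is a Borel set and $M_E\prec M$. By $(\ddagger)$, its
elementary diagram is both analytic and coanalytic, hence Borel. By superstability, a complete type
over $M_E$ does not fork over some finite subset, and so it is definable over any model
$M_s\of M_E$ containing that subset. Now apply Lemma~\ref{L.realize}.
\end{proof}

\section{Unstable theories}

We now show that stability is the right hypothesis. We will use the fact that an
$\aleph_2$-saturated model realizes every consistent type in $\omega_2$ variables over a finite set,
as one sees by completing the type and realizing the variables one at a time. The first argument is
Kunen's isomorphism of names \cite{Kunen}.

\begin{theorem}\label{T.cohen}
After adding $\aleph_2$ Cohen reals to a model of \CH, no unstable theory has an
$\aleph_2$-saturated model that is decidable from a real.
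\end{theorem}

\begin{proof}
Such a model would give a relation $R$, decidable from a real $z$, and reals $a_\alpha$ for
$\alpha<\omega_2$, such that $R(a_\alpha,a_\beta)$ holds exactly when $\alpha<\beta$. Let $p$ force
this for a particular program. Choose nice names $\dot z$ and $\dot a_\alpha$, and countable sets
$S_\alpha\of\omega_2$ containing the coordinates used by $p$, $\dot z$ and $\dot a_\alpha$. By \CH,
we may assume that the $S_\alpha$ form a $\Delta$-system. Its root contains the coordinates used by
$p$ and $\dot z$. By \CH\ again, there are only $\aleph_1$ isomorphism types of pairs
$(S_\alpha,\dot a_\alpha)$ over the root. So for some $\alpha<\beta$, a permutation of the
coordinates fixes the root pointwise and exchanges $\dot a_\alpha$ with $\dot a_\beta$. Since $p$
forces $R(\dot a_\alpha,\dot a_\beta)$, it also forces $R(\dot a_\beta,\dot a_\alpha)$, a
contradiction.
\end{proof}

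If the ground model satisfies \GCH, then $\cont=2^{\aleph_1}=\aleph_2$ in this extension. There,
\emph{every} theory has a saturated model of size continuum, and that model has a presentation
decidable from a real exactly when the theory is stable.

\begin{corollary}\label{C.char}
For a theory $T$, the following are equivalent.
\begin{enumerate}
\item $T$ is stable.
\item In every forcing extension, $T$ has a saturated model of size continuum with coanalytic
elementary diagram.
\item In every forcing extension, $T$ has a saturated model of size continuum that is infinite time
decidable from a real.
\end{enumerate}
\end{corollary}

\begin{proof}
Stability is arithmetical in $T$, hence absolute, so (1) implies (2) by Theorem~\ref{T.main}.
Clearly (2) implies (3). If $T$ is unstable, force \CH\ and apply Theorem~\ref{T.cohen} to refute
(3).
\end{proof}

For NIP theories, those without the independence property, no forcing is needed in the statement.

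\begin{theorem}\label{T.nip}
No unstable NIP theory has an $\aleph_2$-saturated model that is decidable from a real. Hence, if
\CH\ fails, an NIP theory is stable if and only if it has a saturated model of size continuum that
is decidable from a real.
\end{theorem}

The model theoretic ingredient is the main theorem of \cite{Simon}.

\begin{sublemma}[Simon]\label{L.simon}
In a monster model of an unstable NIP theory there are a finite set $A$, a partial type
$\pi(\bar x)$ over $A$, and a possibly infinite disjunction $R(\bar x,\bar y)$ of formulas over $A$,
such that $R$ defines a linear quasi-order with infinitely many classes on the realizations of
$\pi$.
\end{sublemma}

The set theoretic ingredient is a version of the theorem of Harrington and Shelah that Borel linear
orders have no $\omega_1$-chains; see \cite{HMS} and \cite{ShelahSouslin}. We include a proof.

\begin{sublemma}\label{L.chain}
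Let $\le$ be a linear quasi-order on a set $X\of\R$, both decidable from a real. Then there is no
strictly increasing sequence of length $\omega_2$.
\end{sublemma}

\begin{proof}
Suppose that $a:\omega_2\to X$ is strictly increasing. That the two programs always halt and define
a linear quasi-order is a $\Pi^1_2$ statement, so it persists in forcing extensions. By thinning the
sequence, we may assume that all its terms are accepted into $X$ at the same countable time.

Let $\Q$ consist of the unbounded subsets of $\omega_2$, ordered by inclusion. A generic filter $G$
is an ultrafilter on the ground model subsets of $\omega_2$, and it contains a piece of every
countable ground model partition. For $h:\omega_2\to\R$ in the ground model, let $h_G$ be the limit
of $h$ along $G$. By induction on Borel codes in the ground model, $h_G$ belongs to a Borel set $B$
exactly when $h^{-1}B\in G$. In particular, $a_G\in X$. By linearity and symmetry, some condition
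$(S,S')\in\Q\times\Q$ forces $a_{G_0}\le a_{G_1}$, where $G_0\times G_1$ is the generic filter.

Choose increasing maps $u:\omega_2\to S$ and $v:\omega_2\to S'$ with $v(\xi)<u(\xi)$ for all $\xi$.
After thinning, the computations verifying $a(v(\xi))<a(u(\xi))$ have a common countable time bound.
Therefore $(a\circ v)_G<(a\circ u)_G$ for every generic $G$.

Let $G\times G'$ be generic for $\Q\times\Q$. The maps $u$ and $v$ induce isomorphisms of $\Q$ with
cones below $S$ and $S'$. Hence the images of $(G,G')$ and of $(G',G)$ under $(u,v)$ both generate
generic filters containing $(S,S')$. It follows that
\[
 (a\circ v)_G<(a\circ u)_G\le(a\circ v)_{G'}<(a\circ u)_{G'}\le(a\circ v)_G,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.nip}]
Let $N$ be an $\aleph_2$-saturated model of an unstable NIP theory. Take $A$, $\pi$ and $R$ as in
Lemma~\ref{L.simon}; by saturation we may assume $A\of N$. The strict order $\neg R(\bar y,\bar x)$
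is defined by a set of formulas, and it has arbitrarily long finite chains. By compactness and
saturation, $N$ contains a strictly increasing $\omega_2$-sequence of realizations of $\pi$. If $N$
were decidable from a real, then $\pi(N)$ and $R$ would be decidable from a real that also lists
their defining formulas. This contradicts Lemma~\ref{L.chain}. The second assertion now follows from
Theorem~\ref{T.main}.
\end{proof}

The NIP hypothesis cannot be omitted.

\begin{theorem}
Under Martin's Axiom, the theory of the random graph has a saturated model of size continuum with
Borel elementary diagram.
\end{theorem}

\begin{proof}
The vertices are the pairs $x=(f_x,X_x)$ with $f_x:\N\to\N$ and $X_x\of\N$. Assign pairwise almost
disjoint infinite sets $A_x\of\N$ to the vertices in a Borel way. Join $x$ and $y$ when $f_y$
eventually strictly dominates $f_x$ and $A_x\cap X_y$ is infinite, or the same holds with $x$ and
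$y$ exchanged. Let $U$ and $U'$ be disjoint sets of fewer than $\cont$ vertices. Martin's Axiom
provides an $f$ eventually strictly dominating $f_x$ for all $x\in U\cup U'$. By almost disjoint
coding \cite{MS}, it also provides an $X$ such that $A_x\cap X$ is infinite for $x\in U$ and finite
for $x\in U'$. The new vertex $(f,X)$ is joined to all of $U$ and none of $U'$. The theorem follows
by quantifier elimination.
\end{proof}

\section{The infinite time computable L\"owenheim-Skolem theorems}

Question 26 of \cite{HMSW} asks whether every infinite decidable model, in a language coded in $\N$,
has a countable decidable elementary substructure. Theorem 30 there gives a computable structure on
$\R$ with no proper computable elementary substructure, by building computations into the structure.
That structure is undecidable, and Question 31 asks for a decidable example. We answer both
questions. The new idea is to place the information about computations in the tails of sequences,
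where no single formula can see it.

\begin{theorem}\label{T.down}
There is a decidable computable structure with underlying set $\R$, in a language coded in $\N$,
having no proper elementary substructure with a semi-decidable underlying set.
\end{theorem}

\begin{proof}
Let $G$ be $\R$ under bitwise addition modulo $2$. A \emph{certificate} for a program $e$ is a real
coding one of the following:
\begin{enumerate}
\item[(i)] a real $b$ and a computation showing that $e$ does not accept $b$;
\item[(ii)] a sequence of dense open sets and a countable ordinal $\alpha$, such that $e$ accepts
every member of their intersection within $\alpha$ steps.
\end{enumerate}
This is a $\Pi^1_1$ relation. Every program has a certificate. Indeed, if $e$ has none of type (i),
then it accepts all reals. If $N$ is a countable transitive model of $\ZFC^-$ and $x$ is Cohen
generic over $N$, the accepting computation on $x$ lies in $N[x]$. So the dense open sets coded in
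$N$, with the height of $N$, give a certificate of type (ii). By $\Pi^1_1$ uniformization
\cite[4E]{Moschovakis}, we may choose certificates $c_e$ so that the relation $c=c_e$ is $\Pi^1_1$,
hence decidable. Let $b_e$ be the real $b$ named by $c_e$ in case (i), and let $b_e=0$ in case (ii).

Let $Z_e$ be the set of triples $(e,c_e,\langle g_n:n\in\N\rangle)$ in which each $g_n\in G$, and
$g_n=b_e$ for all but finitely many $n$. The structure $\mathcal A$ has as its underlying set $A$
the disjoint union of $G$ and all the $Z_e$. It has predicates for these sets, the addition of $G$,
and two functions for each $n$. The function $r_n(z)$ returns the entry $g_n$ of a triple $z$, and
$u_n(z,g)$ replaces that entry by $g\in G$. All functions take the value $0\in G$ on other
arguments. Clearly $A$ is decidable and $\mathcal A$ is computable.

To decide a formula, choose $m$ greater than all the indices $e$ and $n$ of its symbols. Separating
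the first $m$ entries of each triple identifies $\bigcup_eZ_e$ with $G^m\times Y$, where $Y$ is the
set of remaining parts. The predicates $Z_e$ for $e<m$ divide $Y$ into $m+1$ infinite pieces. Under
this identification, all the symbols of the formula are definable in the two-sorted structure
consisting of the $\mathbb F_2$-vector space $G$ and the partitioned set $Y$. That structure has
effective quantifier elimination, and the coordinates of the parameters are computable. So
$\mathcal A$ is decidable.

Suppose that $\mathcal B\prec\mathcal A$ has a semi-decidable underlying set $B$, and let $e$ accept
exactly the members of $B\cap G$. By elementarity $B$ meets $Z_e$, and closure under the $r_n$ gives
$b_e\in B$. So $c_e$ is of type (ii), and $B\cap G$ is a comeager subgroup of $G$. Such a subgroup
meets each of its cosets, so $G\of B$. For every $e'$, the set $B$ meets $Z_{e'}$, and any one
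member of $Z_{e'}$ generates the rest under the $u_n$ with arguments from $G$. Thus $B=A$.

Finally, the natural injections of $\R$ into $A$ and of $A$ into $\R$ are computable, with
computable inverses and decidable ranges. Under these hypotheses, \cite[Theorem 46]{HMSW} provides a
computable bijection of $A$ with $\R$ having a computable inverse. Transfer the structure along it.
\end{proof}

We turn to the upward theorem, Question 25 of \cite{HMSW}, for which symbols may have real codes. A
\emph{computable translation} of a language is another decidable coding of it from which the
original codes can be computed. If $V=L$, every infinite decidable model embeds elementarily into a
decidable model of size continuum, in a computable translation of its language
\cite[Theorem 28]{HMSW}. The closing section of \cite{HMSW} asks whether there can consistently be a
countable counterexample. One arises from ultrafilters, which Hjorth and Nies \cite{HN} used
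similarly against Borel models. The hypothesis below follows from $\MA+\neg\CH$ \cite{MS}.

\begin{theorem}\label{T.up}
If every $\boldsymbol\Sigma^1_2$ set has the Baire property, then there is a countable decidable
model no proper elementary extension of which has a decidable presentation, in any computable
translation of the language.
\end{theorem}

\begin{proof}
Take $\N$ with a predicate $U_X$ for each $X\of\N$, whose code is a tagged copy of $X$. A formula
supplies the finitely many sets that it mentions, and a machine can evaluate quantifiers over $\N$.
So this model is decidable. If $a$ is a new element of an elementary extension, then
$\{X:U_X(a)\}$ is a nonprincipal ultrafilter. Given a decidable presentation in a computable
translation, a set $X$ belongs to this ultrafilter exactly when some code translates to $U_X$ and
its predicate holds of $a$. This is a $\boldsymbol\Sigma^1_2$ condition. But no nonprincipal
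ultrafilter has the Baire property.
\end{proof}

\begin{corollary}
For infinite time decidable models, the downward L\"owenheim-Skolem theorem is false, and the upward
theorem, allowing computable translations, is independent of \ZFC.
\end{corollary}

\section{Computable presentations of decidable models}

Question 39 of \cite{HMSW} asks whether every decidable structure is isomorphic to a computable one.
The answer is yes if $V=L$, by \cite[Theorem 41]{HMSW} and its proof. We show that it can be no.

\begin{theorem}\label{T.pres}
If every $\boldsymbol\Sigma^1_2$ set has the Baire property, then there is a decidable structure, in
a language coded in $\N$, with no presentation computable from any real.
\end{theorem}

\begin{sublemma}\label{L.inv}
There are decidable sets $K$ and $Q$, with $Q$ infinite, and a surjection $\pi:K\to Q$ with infinite
fibers, such that the relations $\pi(k)=q$ and $\pi(k)=\pi(k')$ are decidable, but no function on
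$K$ computable from a real has the same fibers as $\pi$.
\end{sublemma}

\begin{proof}
For a real $z$, let $\beta_z$ be least such that $L_{\beta_z}[z]$ satisfies $\ZFC^-$ together with
the existence of the power set of $\omega$. This ordinal is countable, and coding it is a $\Pi^1_1$
property, uniformly in $z$. By uniformization, choose codes $c_z$ for $\beta_z$ so that the relation
$c=c_z$ is $\Pi^1_1$. Let $K$ consist of the pairs $(z,w)$ where $w$ codes a well-order of $\N$ of
type $|w|<\beta_z$. Put $\pi(z,w)=(z,c_z,n)$, where $n$ has position $|w|$ in the order $c_z$. The
set $K$, the range $Q$ and the two relations in the statement are $\Pi^1_1$, hence decidable.

Suppose that $h$ is computable from $z$ and has the same fibers as $\pi$. Let $N=L_{\beta_z}[z]$.
For $\omega\le\xi<\beta_z$, let $y_\xi$ be the common value of $h(z,w)$ for $|w|=\xi$. Every generic
extension of $N$ collapsing $\xi$ to $\omega$ contains such a $w$ and computes $y_\xi$ correctly. By
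definability of forcing, $y_\xi\in N$ and the map $\xi\mapsto y_\xi$ is definable in $N$. This map
injects a proper class of $N$ into the set of reals of $N$, contrary to Replacement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.pres}]
Again let $G$ be $\R$ under bitwise addition. For a real $k$ and a finite binary string $\sigma$,
take the characteristic function of the set of codes of the pairs $(\sigma,k\restrict n)$, for
$n\in\N$, and overwrite its first digits by $\sigma$. Call the result $\iota(k,\sigma)$. These reals
represent almost disjoint infinite sets, so they are linearly independent, even modulo the
eventually zero vectors. Let $H=\{\iota(k,\sigma):k\in K,\ \sigma\in2^{<\omega}\}$. A real has at
most one expansion as a sum of distinct values of $\iota$. Its existence and its digits are given by
$\Sigma^1_1$ conditions, so we can decide membership in the span $\langle H\rangle$ and compute
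expansions.

The structure $\mathcal A$ is the disjoint union of $G$ and $Q$. It has predicates for $G$, $Q$, $H$
and the sets $U_n=\{x\in G:x(n)=1\}$, the addition of $G$, and the function
$f(\iota(k,\sigma))=\pi(k)$ on $H$. The functions take the value $0\in G$ on other arguments.

We first show that $\mathcal A$ is decidable. Given a formula, discard all but finitely many of the
$U_n$, keeping those with $n<m$, and call $x\restrict m$ the \emph{color} of $x\in G$. The reduct
has the following properties. The color map is linear, $H$ is independent, and $Q$ is infinite. Each
element of $Q$ has infinitely many preimages in $H$ of each color. In each color there are
infinitely many vectors independent modulo $\langle H\rangle$.

Call a finite substructure $G_0\cup Q_0$ \emph{full} if
$G_0\cap\langle H\rangle=\langle G_0\cap H\rangle$. For any two structures with the listed
properties, the isomorphisms between full finite substructures form a back-and-forth system. Indeed,
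a new element of $Q$ can be matched with any new element of $Q$. To add $h\in H$, first add $f(h)$,
and then match $h$ with a new member of the corresponding fiber having the same color. Finitely many
such steps add any vector of $G_0+\langle H\rangle$. A vector outside $G_0+\langle H\rangle$ can be
matched with any vector of the same color outside the corresponding subspace. Each step preserves
fullness.

Given finitely many parameters, take the span of those in $G$. Adjoin the members of $H$ occurring
in the expansions of its vectors that lie in $\langle H\rangle$. Together with the parameters in
$Q$, these generate a full finite substructure. By Lemma~\ref{L.inv} we can decide the equalities
among the relevant values of $f$ and the parameters, and so we can compute the isomorphism type of
this substructure. Freely adjoining new elements of $Q$ and new basis vectors, extend a copy of it
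to a structure on $\N$ that has the listed properties and in which the copy is full. Evaluate the
formula there. By the back-and-forth system, the answer is correct for $\mathcal A$.

Now suppose that $j:\mathcal A\to\mathcal B$ is an isomorphism, where $\mathcal B$ is computable
from a real $z$. We may assume that $z$ lists the codes of all the symbols. For $x\in G$, the value
$j(x)$ is the unique element of $G^{\mathcal B}$ that lies in $U_n^{\mathcal B}$ exactly when
$x(n)=1$. So $j\restrict G$ has a $\boldsymbol\Sigma^1_2$ graph. By hypothesis it is Baire
measurable, and hence continuous on a dense $G_\delta$ set $C$. Enlarge $z$ to code $C$ and
$j\restrict C$. Given any $x\in G$, we can construct from $z$ some $y\in C\cap(x+C)$ by meeting
dense open sets, and then compute
\[
 j(x)=j(y)+^{\mathcal B}j(x+y).
\]
Thus all of $j\restrict G$ is computable from $z$. But then
$k\mapsto f^{\mathcal B}(j(\iota(k,\emptyset)))$ is computable from $z$ and has the same fibers as
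$\pi$, contradicting Lemma~\ref{L.inv}.
\end{proof}

\begin{corollary}
Whether every infinite time decidable structure has an infinite time computable presentation is
independent of \ZFC.
\end{corollary}

\section{Future Directions}

Three problems are left open by these results.

\emph{Borel saturated models}. Does Corollary~\ref{C.borel} extend to all stable theories? Our
recursion uses well-founded trees of every countable rank, and we do not know whether this can be
avoided. The theory of free groups is a natural test case.

\emph{The strict order property}. Can a theory with the strict order property have an
$\aleph_2$-saturated model that is decidable from a real? A negative answer would extend
Theorem~\ref{T.nip}, and would be a general form of Hausdorff's theorem that
$\mathcal P(\N)/\mathrm{fin}$ is not $\aleph_2$-saturated.

\emph{Decidable elementary substructures}. The proof of Theorem~\ref{T.down} depends on elements
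with infinitely many independent coordinates. Does every decidable model of a superstable theory
have a countable decidable elementary substructure?

\end{document}
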